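\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Conj}{Conjecture}
\newtheorem{Que}{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\fin}{\hfill$\diamond$\medskip}

\title{\textbf{Edge lengths and dihedral angles of non-convex polyhedra:
uniqueness, the twelve-vertex threshold, flexibility}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We consider polyhedral spheres with convex faces in Euclidean, hyperbolic or
spherical $3$-space. They may be non-convex and may intersect themselves. A
vertex is \emph{partially flat} if two of its faces are coplanar.\\
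We prove that such a polyhedron is determined by its edge lengths and dihedral
angles if it has no flat edge and at most eleven partially flat vertices. This
contains a conjecture of Cho and Kim. Embedded examples, built with the
Pogorelov transformation, show that eleven is optimal in all three geometries.
We also answer the two other problems raised by Cho and Kim. A Euclidean
polyhedron without flat edges can flex with all its edge lengths and dihedral
angles fixed, and their conjecture on spherical $n$-gons fails for every
$n\geq5$.

\paragraph{R\'esum\'e.}
Nous montrons qu'une sph\`ere poly\'edrale \`a faces convexes, sans ar\^ete
plate et ayant au plus onze sommets partiellement plats, est d\'etermin\'ee par
ses longueurs d'ar\^etes et ses angles di\`edres, ce qui \'etablit une
conjecture de Cho et Kim. La borne est optimale dans les trois g\'eom\'etries.
Nous construisons aussi un exemple euclidien flexible, et nous r\'efutons leur
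conjecture sur les polygones sph\'eriques.

\tableofcontents

\section{Introduction}

This article asks which measurements determine a polyhedron that is not assumed
to be convex. Three choices enter such a question.
\begin{itemize}
\item The class of polyhedra. We fix the combinatorics, which is that of a
convex polytope, and we require each face to be a convex polygon. The surface
itself may have reflex edges and self-intersections.
\item The measurements. We take those attached to an edge, namely its length and
its dihedral angle. The face angles are unknown.
\item The kind of uniqueness. It can be infinitesimal, local or global. We are
mainly concerned with the last.
\end{itemize}
Throughout, $\mathbf X$ is one of $\EE^3$, $\HH^3$, $\Sp^3$. An edge is
\emph{flat} if its two faces are coplanar. A vertex is \emph{partially flat} if
two of its faces, adjacent or not, are coplanar. Both ends of a flat edge are
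therefore partially flat. A polyhedron is \emph{determined} if it is congruent
to every polyhedron with convex faces that has the same combinatorics, edge
lengths and dihedral angles. Section~\ref{defs} gives the full definitions.

\subsection{Main results}

By Cauchy's theorem, a convex polyhedron is fixed up to congruence by its faces
and the way they are assembled. Stoker \cite{Sto} showed that the face angles
can be exchanged for the dihedral angles.

\begin{The}[Stoker]
Two strictly convex polyhedra with the same combinatorics, edge lengths and
dihedral angles are congruent.
\end{The}

The recent work on Stoker's conjecture, which concerns the dihedral angles
alone, also deals with convex polyhedra \cite{WX,Short,Glob}. Stoker himself
treated a special class of non-convex polyhedra, having saddle vertices of
valence four. The best general result that we know is due to Cho and Kim
\cite{CK}.

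\begin{The}[Cho and Kim]\label{CK}
Let $P$ be a polyhedron of $\mathbf X$ with convex faces, no three of whose
vertices are collinear. Then $P$ is determined in each of the following cases:
\begin{enumerate}
\item $P$ has no partially flat vertex;
\item $P$ has no flat edge and no seven coplanar vertices.
\end{enumerate}
\end{The}

Their proof removes the vertices one at a time, and the hypothesis on collinear
triples prevents degenerate triangles from appearing on the way. They give
examples of non-uniqueness involving non-convex faces, flat edges and partially
flat vertices, and they leave three problems open.

\begin{Conj}[Cho and Kim]\label{C1}
Every polyhedron of $\mathbf X$ with convex faces and no partially flat vertex
is determined.
\end{Conj}

\begin{Conj}[Cho and Kim]\label{C2}
A spherical $n$-gon whose sides are shorter than $\pi$ and lie on pairwise
distinct great circles is determined by its angles and $n-3$ of its side
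lengths. The polygon may be non-convex and self-intersecting.
\end{Conj}

\begin{Que}[Cho and Kim]\label{Q}
Is a polyhedron with convex faces and no flat edge locally rigid with respect to
its edge lengths and dihedral angles, or can it be flexible?
\end{Que}

We answer all three. The main result is the following.

\begin{The}\label{main}
Let $P$ be a polyhedron of $\mathbf X$ with convex faces and no flat edge. If
$P$ is not determined, then both of the following hold.
\begin{enumerate}
\item $P$ has at least twelve partially flat vertices.
\item Some plane contains three non-triangular faces of $P$ that meet pairwise
in three distinct vertices. In particular, nine vertices of $P$ are coplanar.
\end{enumerate}
\end{The}

\begin{Cor}\label{cor}
Conjecture~\ref{C1} is true. In both cases of Theorem~\ref{CK} the hypothesis on
collinear triples can be removed, and in the second case seven can be replaced
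by nine.
\end{Cor}

Faces may have angles equal to $\pi$, and distinct vertices may occupy the same
point. The polyhedron to which $P$ is compared is only required to have convex
faces. An infinitesimal version is proved in Section~\ref{infi}.

The number twelve is exact, and local rigidity can already fail there.

\begin{The}\label{examples}
\begin{enumerate}
\item In each of $\EE^3$, $\HH^3$, $\Sp^3$ there is an embedded polyhedron with
strictly convex faces, no flat edge and exactly twelve partially flat vertices
that is not determined.
\item In $\EE^3$ there is a self-intersecting polyhedron with strictly convex
faces, no flat edge and exactly twelve partially flat vertices that has a
non-trivial continuous deformation preserving all edge lengths and all dihedral
angles.
\end{enumerate}
\end{The}

The example of non-uniqueness with partially flat vertices in \cite{CK} is
locally rigid, which led to Question~\ref{Q}. The second statement answers that
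question. Finally we decide exactly when the conclusion of Conjecture~\ref{C2}
holds.

\begin{The}\label{polygons}
Fix $n\geq3$ and three of the $n$ side labels. Consider spherical $n$-gons whose
sides are shorter than $\pi$ and lie on pairwise distinct great circles.
\begin{enumerate}
\item If the three sides are consecutive, every such polygon is determined by
its angles and its other $n-3$ side lengths.
\item Otherwise there are two non-congruent such polygons, both simple, with the
same angles and the same $n-3$ other side lengths.
\end{enumerate}
Hence Conjecture~\ref{C2} is false for every $n\geq5$.
\end{The}

The cases $n=3,4$ of the first statement are in \cite{CK}.

The proof of Theorem~\ref{main} (Section~\ref{uniq}) removes no vertex. As in
the arguments of Cauchy and Stoker, we compare two polyhedra and apply Euler's
formula to the set of places where they differ. The classical count needs four
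changes around each vertex. Without convexity there may be only three, or only
two at a partially flat vertex. We show that the changed faces around such a
vertex cannot be consecutive. This forces large regions in the graph of changes,
and these regions make up for the deficit.

Section~\ref{pogo} recalls the Pogorelov transformation, which carries an
example from Euclidean geometry to the two others. The examples are built in
Section~\ref{twelve}, and Section~\ref{polyg} treats spherical polygons.

\section{The Pogorelov transformation}\label{pogo}

The transformation of Pogorelov \cite{Pog} sends pairs of isometric objects in a
space of constant curvature to pairs of isometric objects in Euclidean space.
Its expression in the quadric models can be found in \cite[Section~2]{Rou}. The
idea of running it backwards to produce non-Euclidean counterexamples is
Schlenker's \cite{Sch}. We only need the inverse map in dimension two, for which
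we check the relevant identity directly.

\subsection{The planes of constant curvature}

Let $\kappa=\pm1$. For $X=(X_0,\vec X)$ and $Y=(Y_0,\vec Y)$ in $\R\times\R^2$,
put
\[
B(X,Y)=X_0Y_0+\kappa\langle\vec X,\vec Y\rangle,
\qquad
M_\kappa=\{X:\ B(X,X)=1,\ X_0>0\}.
\]
Then $M_{1}$ is an open hemisphere, on which $B(X,Y)=\cos d(X,Y)$, and $M_{-1}$
is the hyperbolic plane, on which $B(X,Y)=\cosh d(X,Y)$. The projective chart
$\phi(X)=\vec X/X_0$ sends geodesics to straight lines, so it preserves
convexity. Up to a constant factor, the Pogorelov transformation is
\[
(X,Y)\longmapsto\Big(\frac{\vec X}{X_0+Y_0},\ \frac{\vec Y}{X_0+Y_0}\Big).
\]

\subsection{The inverse transformation}

\begin{Pro}\label{inverse}
Let $p,q\in\R^2$ have norm at most $1/4$. Put $s=\kappa(|p|^2-|q|^2)$ and
\[
N=\sqrt{(1-s)^2+4\kappa|p|^2},\qquad
X=\frac{(1-s,\,2p)}{N},\qquad
Y=\frac{(1+s,\,2q)}{N}.
\]
Then $X,Y\in M_\kappa$, with $\phi(X)=2p/(1-s)$ and $\phi(Y)=2q/(1+s)$. If
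$(X',Y')$ is obtained in the same way from $(p',q')$, then
\[
d(X,X')=d(Y,Y')\quad\Longleftrightarrow\quad|p-p'|=|q-q'|.
\]
\end{Pro}

\paragraph{Proof.}
Since $|s|\leq1/16$, the quantity under the square root is positive. It also
equals $(1+s)^2+4\kappa|q|^2$. Hence $X$ and $Y$ lie in $M_\kappa$, and the
formulas for $\phi$ are clear. Finally,
\begin{align*}
NN'\big(B(X,X')-B(Y,Y')\big)
&=-2(s+s')+4\kappa\big(\langle p,p'\rangle-\langle q,q'\rangle\big)\\
&=-2\kappa\big(|p-p'|^2-|q-q'|^2\big),
\end{align*}
which gives the equivalence.\fin

\section{Uniqueness of polyhedra with given edge lengths and dihedral angles}
\label{uniq}

In this section we prove Theorem~\ref{main}. We first compare two polyhedra at a
vertex and on a face, and then combine the results.

\subsection{Polyhedra}\label{defs}

Let $\Gamma$ be the cell decomposition of the oriented $2$-sphere defined by a
simple $3$-connected planar graph. By Steinitz's theorem it is the boundary
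complex of a convex polytope. So each face is bounded by a cycle, and
\begin{equation}\label{meet}
\text{two distinct faces meet in the empty set, in a vertex or in an edge.}
\end{equation}
A \emph{corner} is a pair $(v,f)$, where $v$ is a vertex of the face $f$.

A \emph{convex polygon} is a compact convex polygonal disc with non-empty
interior in a totally geodesic plane. On the sphere we require it to lie in an
open hemisphere. Its sides have positive length and its angles lie in $(0,\pi]$.
It is \emph{strictly convex} if no angle equals $\pi$.

\begin{Def}
A \emph{polyhedron with convex faces}, of combinatorics $\Gamma$, is a continuous
map from the sphere to $\mathbf X$ that sends each face of $\Gamma$
homeomorphically onto a convex polygon, edges going to sides. Two such polyhedra
are \emph{congruent} if an isometry of $\mathbf X$ takes each vertex of the first
to the corresponding vertex of the second.
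\end{Def}

Orient $\mathbf X$. Each face $f$ then has a unit normal $\nu_f$, around which
its boundary turns positively. We write $R(a,t)$ for the rotation through $t$
about the unit vector $a$. Let $e$ be an edge, directed by a unit vector $u$,
with the face $f$ on its left and the face $g$ on its right. Its \emph{exterior
dihedral angle} $\theta_e\in\R/2\pi\mathbf Z$ is defined by
\[
\nu_f=R(u,\theta_e)\,\nu_g .
\]
Reversing $u$ exchanges $f$ and $g$ and leaves $\theta_e$ unchanged. Giving
$\theta_e$ is equivalent to giving the interior dihedral angle in $[0,2\pi)$.
The edge is flat exactly when $\sin\theta_e=0$.

\subsection{Spherical polygons and their poles}

\begin{Def}
A \emph{spherical $n$-gon}, $n\geq3$, consists of unit vectors $u_i$ and $\nu_i$
of $\R^3$, indexed by $i\in\mathbf Z/n\mathbf Z$, such that $u_i\perp\nu_i$ and
\[
u_{i+1}=R(\nu_i,\alpha_i)\,u_i,\qquad
\nu_i=R(u_i,\theta_i)\,\nu_{i-1},
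\]
with $\alpha_i\in(0,\pi]$ and $\theta_i\in\R/2\pi\mathbf Z$. The $i$-th side
joins the vertices $u_i$ and $u_{i+1}$, has length $\alpha_i$ and has \emph{pole}
$\nu_i$. The exterior angle at $u_i$ is $\theta_i$.
\end{Def}

Let $v$ be a vertex of a polyhedron. The directions of the edges leaving $v$ and
the normals of the faces at $v$ form a spherical polygon in $T_v\mathbf X$, the
\emph{link} of $v$. Its side lengths are the face angles at $v$, and its exterior
angles are the $\theta_e$. Two of its sides lie on the same great circle exactly
when the corresponding faces are coplanar.

\begin{Lem}\label{vertex}
Let $L$ and $L'$ be spherical $n$-gons with the same exterior angles $\theta_i$,
and assume $\sin\theta_i\neq0$ for all $i$. Say that the side $i$ is
\emph{changed} if $\alpha_i'\neq\alpha_i$.
\begin{enumerate}
\item The number of changed sides is not one.
\item If it is two, then these sides lie on the same great circle in $L$. In
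particular they are not consecutive.
\item If it is three, then these sides are not consecutive.
\end{enumerate}
\end{Lem}

\paragraph{Proof.}
Put $\delta_i=\alpha_i'-\alpha_i$ and $R_i=R(\nu_i,\delta_i)$, where the $\nu_i$
are the poles of $L$. As $|\delta_i|<\pi$, the rotation $R_i$ is non-trivial
exactly when the side $i$ is changed. We claim that
\begin{equation}\label{product}
R_1R_2\cdots R_n=I .
\end{equation}
Let $F_i\in SO(3)$ be the matrix with columns $u_i$, $\nu_i\times u_i$, $\nu_i$,
and define $F_i'$ likewise for $L'$. Write $J(t)$ and $K(t)$ for the rotations
through $t$ about the first and the third coordinate axis. Then
\[
F_{i+1}=F_i\,K(\alpha_i)\,J(\theta_{i+1}),\qquad
F'_{i+1}=F'_i\,K(\delta_i)\,K(\alpha_i)\,J(\theta_{i+1}),
\]
and $F_iK(\delta_i)=R_iF_i$. Rotate $L'$ so that $F_1'=F_1$. By induction,
$F'_{i+1}=R_1\cdots R_iF_{i+1}$. The case $i=n$ gives (\ref{product}).

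The first statement follows at once. If exactly two sides $i,j$ are changed,
then $R_i=R_j^{-1}\neq I$, so $\nu_i=\pm\nu_j$. This is impossible for
consecutive sides, because no $\sin\theta_i$ vanishes.

Suppose now that exactly three consecutive sides are changed, and number them
$1,2,3$. From $R_1R_2R_3=I$ we get $R_2\nu_3=R_1^{-1}\nu_3$, hence
\begin{equation}\label{dist}
\langle\nu_1,R_2\nu_3\rangle=\langle\nu_1,\nu_3\rangle .
\end{equation}
We have
\[
\nu_1=\cos\theta_2\,\nu_2-\sin\theta_2\,(u_2\times\nu_2),\qquad
\nu_3=\cos\theta_3\,\nu_2+\sin\theta_3\,(u_3\times\nu_2),
\]
and therefore
\[
\langle\nu_1,\nu_3\rangle
=\cos\theta_2\cos\theta_3-\sin\theta_2\sin\theta_3\cos\alpha_2 .
\]
Applying $R_2$ to $\nu_3$ replaces $\alpha_2$ by $\alpha_2'$ in this formula. So
(\ref{dist}) gives $\cos\alpha_2'=\cos\alpha_2$. Both lengths lie in $(0,\pi]$,
so they are equal, a contradiction.\fin

\subsection{Faces}

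The next lemma is a weak form of Cauchy's lemma on polygons. We include the
proof because angles equal to $\pi$ are allowed.

\begin{Lem}\label{face}
Consider two convex polygons in the Euclidean plane, in the hyperbolic plane or
on the sphere, with the same side lengths. If their angles agree except possibly
at three vertices, then all their angles agree.
\end{Lem}

\paragraph{Proof.}
Let $a,b,c$ be three distinct vertices, in cyclic order, outside of which the
angles agree. They cut the boundary into three arcs. Each arc has the same side
lengths and the same angles in the two polygons, so corresponding arcs are
congruent. In particular the distances $ab$, $bc$, $ca$ agree. They are
positive, and on the sphere they are less than $\pi$.

As a point runs along the boundary of a convex polygon, its direction seen from
$a$ turns monotonically. The angle of the polygon at $a$ is therefore the sum of
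three angles in $[0,\pi]$:
\begin{itemize}
\item the angle between the first side of the arc $ab$ and the chord $ab$;
\item the angle between the chords $ab$ and $ac$;
\item the angle between the chord $ac$ and the last side of the arc $ca$.
\end{itemize}
The first and the third depend only on the congruence classes of the arcs. The
second is given by the law of cosines, even if $a,b,c$ are collinear. So the
angles at $a$ agree. The same argument applies to $b$ and $c$.\fin

\subsection{Counting corners}

\begin{Pro}\label{count}
Suppose that a non-empty set of corners of $\Gamma$ is marked, in such a way
that:
\begin{itemize}
\item[(F)] each face has either no marked corner or at least four;
\item[(V)] no vertex has exactly one marked corner, and if a vertex has exactly
two or exactly three, then their faces are not consecutive around it.
\end{itemize}
Call a vertex \emph{double} if it has exactly two marked corners. Then:
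\begin{enumerate}
\item there are at least twelve double vertices;
\item there are distinct faces $f_1,f_2,f_3$ and distinct vertices
$v_1,v_2,v_3$, at least two of them double, such that the corners $(v_i,f_i)$
and $(v_i,f_{i+1})$ are marked for each $i$ modulo $3$.
\end{enumerate}
\end{Pro}

We set up the notation for the proof. Place a point inside each face of $\Gamma$
and join it, within the face, to each vertex of that face. This gives a simple
bipartite graph $G$ on the sphere, with one arc for each corner. Each
complementary region of $G$ is a quadrilateral containing one edge of $\Gamma$.

Let $H$ be a connected component of the subgraph formed by the marked arcs and
their ends. By (F) and (V), its face nodes have degree at least $4$ and its
vertex nodes have degree at least $2$. Each complementary region of $H$ is a
disc, whose boundary walk has even length $2k\geq4$.

A \emph{sector} is the space between two consecutive arcs of $H$ at a vertex
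node. Each sector belongs to one region, and a region of length $2k$ has $k$
sectors. A sector is \emph{wide} if it contains an arc of $G$ in its interior.
Condition (V) gives:
\begin{equation}\label{twowide}
\text{every vertex node of degree $2$ or $3$ has at least two wide sectors.}
\end{equation}
Indeed, a non-wide sector at a node of degree $2$ would make its two faces
consecutive. Two non-wide sectors at a node of degree $3$ would make its three
faces consecutive. We need one more observation.

\begin{Lem}\label{quad}
A region of $H$ of length $4$ has no wide sector.
\end{Lem}

\paragraph{Proof.}
Let $v,f,w,g$ be its boundary walk. Since $H$ is simple and has no node of degree
$1$, we have $v\neq w$ and $f\neq g$. By (\ref{meet}), $vw$ is an edge of
$\Gamma$ common to $f$ and $g$. So the cycle $vfwg$ bounds, on one side, the
quadrilateral $D$ of $G$ that contains this edge. Our region is one of the two
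sides of the cycle. If it were the side opposite to $D$, then neither side would
contain an arc of $H$, and $H$ would be reduced to the cycle. This contradicts
$\deg f\geq4$. The region is thus $D$, whose sectors are not wide.\fin

\paragraph{Proof of Proposition \ref{count}.}
Euler's formula for $H$ can be written
\begin{equation}\label{euler}
\sum_{\text{nodes}}(4-\deg)+\sum_{\text{regions}}(4-2k)=8 .
\end{equation}
Let $N_2$ and $N_3$ be the numbers of vertex nodes of degree $2$ and $3$. The
first sum is at most $2N_2+N_3$.

A region with $k=2$ contributes zero to the second sum and, by
Lemma~\ref{quad}, has no wide sector. A region with $k\geq3$ contributes
$4-2k\leq-2k/3$ and has at most $k$ wide sectors. By (\ref{twowide}) there are at
least $2(N_2+N_3)$ wide sectors in all. Therefore
\[
8\ \leq\ 2N_2+N_3-\tfrac43(N_2+N_3)\ =\ \tfrac13(2N_2-N_3).
\]
Hence $N_2\geq12$, which is the first statement.

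For the second, regard the terms of (\ref{euler}) as charges and redistribute
them. Each node of degree $2$ sends $1$ through each of its two sectors. Each
node of degree $3$ sends $1/2$ through each of two wide sectors. All nodes now
have non-positive charge. A region with $k=2$ receives nothing, and a region with
$k\geq4$ ends with charge at most $4-2k+k\leq0$.

The total charge is still $8$, so some region with $k=3$ has received more than
$2$. At least two of its three sectors therefore lie at double vertices. Its
boundary walk is $f_1,v_1,f_2,v_2,f_3,v_3$. Nodes that are two steps apart on a
boundary walk are distinct, because $H$ is simple and has no node of degree $1$.
So the three faces are distinct, and so are the three vertices.\fin

\subsection{The uniqueness theorem}

\paragraph{Proof of Theorem \ref{main}.}
Let $Q$ be a polyhedron with convex faces that has the same combinatorics, edge
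lengths and dihedral angles as $P$, and is not congruent to $P$. Mark the corners
at which the face angles of $P$ and $Q$ differ.

Some corner is marked. Otherwise, move $Q$ by a direct isometry so that one
directed edge, and the normal of one face along it, coincide with those of $P$.
That face then coincides in $P$ and $Q$, since it has the same sides and angles.
The dihedral angles being equal, each adjacent face also has an edge and a normal
in common with its counterpart, so it coincides with it too. By connectedness
all the faces coincide, contrary to our assumption.

Lemma~\ref{face} gives condition (F). Since $P$ has no flat edge,
Lemma~\ref{vertex} applies to the two links of each vertex. It gives condition
(V), and it shows that at a double vertex the two marked corners belong to faces
that are coplanar in $P$. Double vertices are thus partially flat in $P$, and
Proposition~\ref{count} provides at least twelve of them.

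Take $f_1,f_2,f_3$ as in the second statement of the proposition. Two of the
three pairs of faces are coplanar in $P$, so all three faces lie in one plane. By
(F), each has at least four vertices. No two of them share an edge, since that
edge would be flat. By (\ref{meet}), $f_i$ and $f_{i+1}$ meet exactly in $v_i$.
Together the three faces have at least $4+4+4-3=9$ vertices.\fin

A polyhedron with no partially flat vertex has no flat edge, so
Corollary~\ref{cor} follows.

\subsection{Infinitesimal uniqueness}\label{infi}

A \emph{first-order deformation} of a polyhedron assigns velocities to its
vertices and to the planes of its faces, preserving incidences to first order. It
is \emph{trivial} if it is induced by a Killing field.

\begin{Pro}
Let $P$ have strictly convex faces and no flat edge. Suppose that a non-trivial
first-order deformation of $P$ preserves all edge lengths and dihedral angles to
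first order. Then both conclusions of Theorem~\ref{main} hold for $P$.
\end{Pro}

\paragraph{Proof.}
Mark the corners whose angle has a non-zero derivative $\dot\alpha$. If none were
marked, we could subtract a Killing field to make one face stationary, and then
pass from face to face as above. The deformation would be trivial.

At a vertex, the linearization of (\ref{product}) is
$\sum\dot\alpha_i\nu_i=0$. Consecutive normals are not parallel. Three
consecutive normals are linearly independent, because
\[
|\det(\nu_1,\nu_2,\nu_3)|=|\sin\theta_2\,\sin\theta_3\,\sin\alpha_2|\neq0 .
\]
This gives (V), and shows that double vertices carry two coplanar faces as
before.

On a face, the side lengths are stationary. The closing condition of the polygon
then reads $\sum\dot\alpha_j\,\xi_j=0$, where $\xi_j$ is the unit infinitesimal
rotation of the plane about the $j$-th vertex. In each of the three geometries,
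infinitesimal rotations about at most three vertices of a strictly convex polygon
are linearly independent. This gives (F). We conclude with
Proposition~\ref{count} as in the proof of Theorem~\ref{main}.\fin

\section{The case of twelve partially flat vertices}\label{twelve}

This section proves Theorem~\ref{examples}. The count in
Proposition~\ref{count} is an equality when $H$ has twelve double vertices, six
face nodes of degree four and eight regions of length six. This pattern is found
on the cuboctahedron.

\subsection{Definitions}

Let $C$ be the boundary complex of the cuboctahedron. It has twelve vertices,
eight triangles and six quadrilaterals. Every edge separates a triangle from a
quadrilateral, and every vertex lies on two quadrilaterals. Let $\Gamma_0$ be
obtained by subdividing each triangle into three from a new vertex. It is the
boundary complex of a convex polytope, namely the cuboctahedron with a low
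pyramid on each triangle.

\begin{Def}
A \emph{drawing} of $C$ in a plane $\Pi\subset\mathbf X$ is a map from the
vertices of $C$ to $\Pi$ that makes each face a strictly convex polygon. Faces
may overlap. Two drawings are \emph{equivalent} if each edge has the same length,
and each face the same orientation, in both.
\end{Def}

\begin{Lem}\label{pyramids}
Let $p$ and $q$ be equivalent drawings of $C$ in $\Pi$. Over each triangle of $p$
erect a pyramid with apex outside $\Pi$. Carry it to the corresponding triangle of
$q$ by the direct isometry of $\mathbf X$ that preserves $\Pi$ and each of its
sides. This defines two polyhedra $P$ and $Q$ of combinatorics $\Gamma_0$, with
the same edge lengths and dihedral angles. They have strictly convex faces, no
flat edge, and exactly twelve partially flat vertices.
\end{Lem}

\paragraph{Proof.}
The isometry exists because corresponding triangles have the same sides and the
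same orientation. Every edge of $\Gamma_0$ belongs to one of the pyramids. The
isometry attached to that pyramid matches its lateral faces in $P$ and $Q$. It
also matches the normals of the adjacent quadrilaterals, since these have the
same orientation in $p$ and $q$. So all edge lengths and dihedral angles agree.

The lateral faces of a pyramid lie in three distinct planes, all different from
$\Pi$. Hence no edge is flat and no apex is partially flat. Each of the twelve
vertices of $C$ lies on two quadrilaterals contained in $\Pi$.\fin

\subsection{Embedded examples in the three geometries}

\paragraph{Proof of Theorem \ref{examples}, first statement.}
Identify $\R^2$ with $\mathbf C$ and put
\[
\zeta=e^{2\pi i/3},\qquad o=4+4\sqrt3\,i,\qquad h=3+\sqrt3\,i .
\]
Note that $\zeta\bar o=o$. The twelve points $\zeta^jo$, $\zeta^jh$,
$\zeta^j\bar h$, $\zeta^j$ are the vertices of a drawing $x$ of $C$. Its faces
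are the two triangles $(o,\zeta o,\zeta^2o)$ and $(1,\zeta,\zeta^2)$, together
with the images under the powers of $\zeta$ of
\[
(o,\zeta\bar h,h),\qquad(h,1,\bar h),\qquad
(\bar o,o,h,\bar h),\qquad(1,h,\zeta\bar h,\zeta).
\]
The last two are isosceles trapezoids. The outer triangle
$(o,\zeta o,\zeta^2o)$ is tiled by the thirteen other faces.

Define velocities on the vertices by $w(\zeta z)=\zeta w(z)$ and
\[
w(o)=0,\qquad w(h)=3\sqrt3-i,\qquad w(\bar h)=-3\sqrt3-i,\qquad w(1)=5i .
\]
On each triangle, $w$ agrees with a Killing field:
\[
\begin{array}{c|cccc}
\text{triangle}&(o,\zeta o,\zeta^2o)&(o,\zeta\bar h,h)&(h,1,\bar h)
&(1,\zeta,\zeta^2)\\ \hline
w(z)&0&i(z-o)&-3i\,(z-\tfrac83)&5iz
\end{array}
\]
Every edge $ab$ lies in a triangle, so $\langle x_a-x_b,\,w_a-w_b\rangle=0$ for
all edges. For the diagonal joining $\bar o$ to $h$, the same scalar product
equals $-8\sqrt3$.

We now apply the classical passage from an infinitesimal flex to an isometric
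pair. For small $\varepsilon>0$ put
\[
p=\tfrac1{40}(x+\varepsilon w),\qquad q=\tfrac1{40}(x-\varepsilon w).
\]
The difference $|p_a-p_b|^2-|q_a-q_b|^2$ is a positive multiple of
$\langle x_a-x_b,\,w_a-w_b\rangle$. Thus $p$ and $q$ have the same edge lengths
and differ in the length of a diagonal. Both tend to $x/40$ as
$\varepsilon\to0$. For small $\varepsilon$ they are therefore equivalent
drawings, and in each of them the outer triangle is tiled by the other faces.

All the points $p_a,q_a$ have norm at most $1/4$ when $\varepsilon$ is small.
Applying Proposition~\ref{inverse} to each pair $(p_a,q_a)$ gives two placements
of the vertices in $M_\kappa$. They too have the same edge lengths and differ in
the length of a diagonal. In the chart $\phi$ both tend to $x/20$. So, for small
$\varepsilon$, they are equivalent drawings with the same tiling property.

In each geometry, apply Lemma~\ref{pyramids} to these two drawings. Put each apex
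at a small height on the perpendicular to $\Pi$ through an interior point of its
triangle. Take the seven inner apices on one side of $\Pi$ and the outer apex on
the other side. In a projective chart of $\mathbf X$ that extends the chart of
$\Pi$, the perpendiculars to $\Pi$ are vertical lines. Each polyhedron is then
the union of two graphs over the outer triangle, one of a non-negative function
and one of a function that is negative in the interior. So both polyhedra are
embedded. They are not congruent, because a diagonal has different lengths in
them.\fin

\subsection{A flexible example}

The motion below is a planar relative of Fuller's jitterbug. Turning one class of
edges against another is a standard way of making a framework flexible; see
\cite{GLS}.

\paragraph{Proof of Theorem \ref{examples}, second statement.}
Realize the cuboctahedron with vertices $(\pm1,\pm1,0)$, $(\pm1,0,\pm1)$,
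$(0,\pm1,\pm1)$. Each octant contains one of its triangles. Colour a triangle red
if the product of the three signs of its octant is positive, and blue otherwise.
Give each edge the colour of its triangle.

Consider the square on which the first coordinate is $1$. Its edge from
$(1,\sigma,0)$ to $(1,0,\tau)$, where $\sigma,\tau=\pm1$, is red exactly when
$\sigma\tau=1$. So opposite edges have the same colour and adjacent edges have
different colours. By symmetry this holds for all six squares.

Project onto a plane $\Pi$, in a direction parallel to no face. The result is a
drawing $p_0$ of $C$ whose quadrilaterals are parallelograms. Rotate all the red
edge vectors of $p_0$ through an angle $t$, and keep the blue ones fixed. The new
vectors still add up to zero around each face, because a triangle has a single
colour and opposite sides of a parallelogram cancel. The sphere being simply
connected, they are the edge vectors of a placement $p_t$ of the vertices. It
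depends continuously on $t$ once one vertex is fixed.

For small $t$, the placement $p_t$ is a drawing equivalent to $p_0$.
Lemma~\ref{pyramids} gives a continuous family of polyhedra $P_t$ with constant
edge lengths and dihedral angles. Each angle of each parallelogram changes by
$\pm t$, so the $P_t$ are pairwise non-congruent.\fin

\section{The case of spherical polygons}\label{polyg}

This section proves Theorem~\ref{polygons}. Sides are labelled, and congruences
respect the labels.

\subsection{Three consecutive sides}

Let $L$ and $L'$ be two polygons as in the theorem, with the same angles, whose
changed sides are among three consecutive sides. Since the sides lie on distinct
great circles, no $\sin\theta_i$ vanishes. Lemma~\ref{vertex} excludes one, two
and three changed sides. So $L$ and $L'$ have the same sides and angles, and they
are congruent.\fin

\subsection{Three non-consecutive sides}

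Call the three labels $a,b,c$, in cyclic order. They leave three gaps, of which
at most one is empty. We start from a degenerate polygon.

\begin{Lem}\label{concurrent}
There is a simple spherical $n$-gon $L_0$, with sides shorter than $\pi$ and
lying on pairwise distinct great circles, such that the great circles of the
sides $a,b,c$ have a common point.
\end{Lem}

\paragraph{Proof.}
By central projection it is enough to work in the plane $\mathbf C$. If one gap
is empty, take the pentagon with vertices
\[
0,\quad3,\quad2+2i,\quad1+i,\quad2i .
\]
If no gap is empty, take the hexagon with vertices
\[
1,\quad2,\quad\zeta,\quad2\zeta,\quad\zeta^2,\quad2\zeta^2 .
\]
Both polygons are simple and have their sides on distinct lines. In each, exactly
three of these lines pass through $0$, and each non-empty gap between the
corresponding sides consists of one side. Replace that side by a nearby generic
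convex path with the required number of sides.\fin

\paragraph{Proof of Theorem \ref{polygons}, second statement.}
The vertices of $L_0$ are recovered from its poles by
\[
u_i=\epsilon_i\,\frac{\nu_{i-1}\times\nu_i}{|\nu_{i-1}\times\nu_i|},
\qquad\epsilon_i=\pm1 .
\]
With the same signs, this formula turns any small perturbation of the poles into
a nearby polygon. That polygon is again simple, with sides shorter than $\pi$ and
on distinct great circles. Its exterior angles are
$\theta_i=\epsilon_i\,d(\nu_{i-1},\nu_i)$. Its side length $\alpha_i$ depends
only on the triple $(\nu_{i-1},\nu_i,\nu_{i+1})$ up to rotation.

By Lemma~\ref{concurrent}, the pole $\nu_c$ lies in the plane $E$ spanned by
$\nu_a$ and $\nu_b$. Choose a unit vector $\nu_c^+\notin E$ close to $\nu_c$, and
let $\nu_c^-$ be its mirror image in $E$. There are a rotation $S_a$ about
$\nu_a$ and a rotation $S_b$ about $\nu_b$, each taking $\nu_c^+$ to $\nu_c^-$.
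They are non-trivial, and they are close to the identity because
$\nu_c\neq\pm\nu_a,\pm\nu_b$.

Let $L^+$ be obtained from $L_0$ by replacing $\nu_c$ with $\nu_c^+$. Let $L^-$
be obtained from $L^+$ by applying
\begin{itemize}
\item the identity to the poles from $a$ to $b$,
\item $S_b$ to the poles from $b$ to $c$,
\item $S_a$ to the poles from $c$ to $a$.
\end{itemize}
These rules agree at $a$, $b$ and $c$. Any two consecutive poles are moved by a
single rotation, so $L^+$ and $L^-$ have the same angles. For $i\neq a,b,c$, the
triple $(\nu_{i-1},\nu_i,\nu_{i+1})$ is also moved by a single rotation, so the
side $i$ keeps its length. The initial vertex of the side $b$ stays fixed, while
its final vertex is moved by $S_b$. Its length therefore changes, and $L^+$ and
$L^-$ are not congruent.

For every $n\geq5$ there are three non-consecutive labels, so
Conjecture~\ref{C2} fails for these $n$.\fin

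\section{Mathematical conclusion}

The link of a non-convex vertex is less rigid than Conjecture~\ref{C2}
predicted, since three of its sides can change while its angles stay fixed. This
never spoils the uniqueness of a polyhedral sphere, because the three sides must
be spread out around the vertex. In the absence of flat edges, uniqueness can be
lost only through coplanar faces, and only if they meet at twelve vertices or
more.

Our flexible example is Euclidean and intersects itself. We do not know whether
there is one in $\HH^3$ or $\Sp^3$, as the Pogorelov transformation carries pairs
of drawings and not continuous families. Nor do we know whether there is an
embedded one.

\end{document}
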